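\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RO}{\mathbb R^N\setminus\{0\}}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\gs}{\gamma^*}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dsp}{\mathcal D^{s,p}(\mathbb R^N)}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Critical Hardy--Sobolev equations without finite energy]{Symmetry and exact asymptotics for the critical fractional $p$-Laplace equation with Hardy potential, without finite energy}
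\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\ge2$, $0<s<1$, $1<p<N/s$, and let $\mu>0$ be below the Hardy constant. We study positive weak solutions of
\[
(-\Delta_p)^su-\mu|x|^{-sp}u^{p-1}=u^{\frac{Np}{N-sp}-1}\quad\text{in }\RO,
\]
with no assumption on energy, symmetry or decay. Let $s>\frac12-\frac1p$, which is no restriction when $p\le2$. We prove that every solution is radial and nonincreasing. At the origin and at infinity, it is either asymptotic to a power solution of the Hardy equation, or comparable to $|x|^{-(N-sp)/p}$. For the remaining values of $s$ the same holds under a local regularity condition, which all radially nonincreasing solutions satisfy. If moreover $p\le2$, or $\mu$ is close to the Hardy constant, then the same alternative occurs at both ends. In that case every positive solution in the whole of $\R^N$ has finite energy.
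\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
We fix $N\ge2$, $0<s<1$ and $p>1$ with $sp<N$. We write $J_p(t)=|t|^{p-2}t$ and
\[
Lu(x)=(-\Delta_p)^su(x)=\mathrm{P.V.}\int_{\R^N}\frac{J_p(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,
\]
\[
p^*=\frac{Np}{N-sp},\qquad \gs=\frac{N-sp}{p},\qquad\gamma_c=\frac{N-sp}{p-1}.
\]
For $0<\gamma<\frac N{p-1}$ one has $L|x|^{-\gamma}=\Phi(\gamma)|x|^{-\gamma(p-1)-sp}$ away from the origin, and $\Phi(\gamma_c)=0$ \cite{DPQ}. By \cite[Section 2]{BM}, $\Phi$ is $C^1$ and $\Phi'$ has the sign of $\gs-\gamma$. Its maximum is
\begin{equation}\label{mubar}
\bar\mu:=\Phi(\gs)=\int_{B_1}\frac{(|y|^{-\gs}-1)^p}{|e_1-y|^{N+sp}}\,dy,
\end{equation}
which is half the sharp Hardy constant of \cite{FS}. For $0<\mu<\bar\mu$ the equation $\Phi(\gamma)=\mu$ has two roots $0<\gamma_-<\gs<\gamma_+<\gamma_c$. For such $\mu$ we consider
\begin{equation}\label{P}
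Lu=\mu|x|^{-sp}u^{p-1}+u^{p^*-1}\quad\text{in }\RO .
\end{equation}
A \emph{solution} is a nonnegative weak solution $u\not\equiv0$ in $W^{s,p}_{\rm loc}(\RO)\cap L^{p-1}_{sp}$. Here $u\in L^{p-1}_{sp}$ means $\int|u|^{p-1}(1+|x|)^{-N-sp}dx<\infty$. These conditions are only what is needed to state the equation. We call the origin and infinity the two \emph{ends}, and we ask how an arbitrary solution behaves there.

\subsection{Previous works}
Biswas and Mukherjee \cite{BM} treated radially nonincreasing solutions in the energy space $\Dsp$, for $p\ge2$. They proved $u\le C|x|^{-\gamma_-}$ near the origin and $u\le C|x|^{-\gamma_+}$ near infinity. They also proved lower bounds with an arbitrarily small loss in the exponents.

The strongest results known to us are those of Li, Shen and Wang \cite{LSW1,LSW2}. For all $p>1$ they show that every solution in $\Dsp$ is radially decreasing, and that $|x|^{\gamma_\mp}u$ have positive limits at the two ends. For $\mu=0$ see \cite{BMS,XY}. All these results assume finite energy or a decay condition.

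For $p=2$ and $\mu=0$ such assumptions can be removed with the Kelvin transform \cite{CGS,CJSX}, which is not available for $p\ne2$. For the local $p$-Laplacian without potential they were removed recently by Zhang \cite{Zh}, and isolated singularities were studied by Yang \cite{Ya}. For the fractional $p$-Laplacian there is a subcritical Liouville theorem \cite{Sub}.

\subsection{Main results}
\begin{definition}
The origin is a \emph{regular} end of $u$ if $\lim_{x\to0}|x|^{\gamma_-}u(x)$ exists in $(0,\infty)$. Infinity is a \emph{regular} end if $\lim_{|x|\to\infty}|x|^{\gamma_+}u(x)$ exists in $(0,\infty)$. An end is \emph{singular} if $c\le|x|^{\gs}u(x)\le C$ near it, for some $c,C>0$.
\end{definition}

Both types occur. The extremals of \cite{Shen} have two regular ends. The explicit solution $(\bar\mu-\mu)^{1/(p^*-p)}|x|^{-\gs}$ has two singular ends. We will use the local condition
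\begin{equation}\label{R}\tag{R}
\|u(\cdot+h)-u\|^2_{L^2(\Omega)}=o(|h|)\quad\text{as }h\to0,\quad\text{for every }\Omega\Subset\RO .
\end{equation}

\begin{theorem}\label{T1}
Let $0<\mu<\bar\mu$ and let $u$ be a solution of \eqref{P}. Assume that $s>\frac12-\frac1p$, or more generally that \eqref{R} holds. Then $u$ is radial and nonincreasing,
\[
u(x)\le C(N,s,p)\,|x|^{-\gs}\quad\text{for all }x\ne0,
\]
and each end of $u$ is either regular or singular.
\end{theorem}

Radially nonincreasing solutions satisfy \eqref{R} for all $s$ and $p$. So the theorem covers all solutions considered in \cite{BM,LSW2} with $\mu>0$.

\begin{theorem}\label{T2}
There is $\mu_0=\mu_0(N,s,p)\in[0,\bar\mu)$, with $\mu_0=0$ when $p\le2$, such that the following holds. If $\mu_0<\mu<\bar\mu$ and $u$ is as in Theorem \ref{T1}, then exactly one of the following is true.
\begin{enumerate}
\item[(a)] Both ends are regular, and $u\in\Dsp$.
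\item[(b)] $c|x|^{-\gs}\le u\le C|x|^{-\gs}$ in $\RO$, for some $c,C>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C3}
Let $1<p\le2$ and $0<\mu<\bar\mu$, or let $p>2$, $s>\frac12-\frac1p$ and $\mu_0<\mu<\bar\mu$. Then every solution $u\in W^{s,p}_{\rm loc}(\R^N)$ is radially nonincreasing and has finite energy. Moreover, $u\sim A_0|x|^{-\gamma_-}$ at the origin and $u\sim A_\infty|x|^{-\gamma_+}$ at infinity, with $A_0,A_\infty>0$.
\end{corollary}

\begin{remark}
For $1<p\le2$ these results carry no extra hypothesis. For $p>2$ we leave two questions open. We do not know whether \eqref{R} always holds when $s\le\frac12-\frac1p$. We also do not know whether the two ends can have different types when $\mu\le\mu_0$.
\end{remark}

\subsection{Strategy of the proofs}
The main difficulty is that $u$ could concentrate at very many points in each dyadic annulus. The proof has four parts.
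\begin{enumerate}
\item \emph{Positive mass.} Suppose that a blow-up limit has an isolated pole with nonnegative Pohozaev quantity. We show that it is then a pure power. The proof uses the ground-state representation of \cite{FS} and needs no gradient estimate.
\item \emph{Chords.} We cut the superlevel sets of $u$ by parallel lines and dilate each interval about its own midpoint. On average over directions, the top-order terms cancel because the exponent is critical. This bounds the interaction between concentration points by a subcritical norm of $u$.
\item \emph{Counting.} By (1), each closest pair of concentration points has interaction bounded below. By (2), each annulus contains boundedly many such pairs. This yields annuli free of concentration, and then symmetry.
\item \emph{The ends.} A second use of (1) gives the dichotomy. Slowly varying barriers give the exact limits.
\end{enumerate}

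Several of these ideas come from earlier work. The use of the Pohozaev identity in (1), (3) and (4) follows Schoen's blow-up analysis, see \cite{Li,KMPS}. The variation in (2) is an infinitesimal form of Brock's continuous Steiner symmetrization \cite{Br} followed by a stretch. That combination is used in \cite{LSW2} for finite-energy solutions, and Steiner symmetrization is used in \cite{Sub}. Localized virial identities, pairs of intervals and averages over directions appear in recent work on the Lane--Emden conjecture \cite{OAI,MW,LE}. Section \ref{S3} is a version, at one end and without finite energy, of the barrier arguments in \cite{BM,LSW2}.

\subsection{Organization of the paper}
Section \ref{S2} contains the preliminary estimates and Section \ref{S3} the barriers. The positive mass statement is proved in Section \ref{S4}, and the chord inequality in Section \ref{S5}. Section \ref{S6} proves radial symmetry. Section \ref{S7} completes the proofs of the main results.

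\section{Preliminaries}\label{S2}

\subsection{Notation and known facts}
We write $v_x=v(x)$, $\delta v=v_x-v_y$, $K=K(x,y)=|x-y|^{-N-sp}$, and
\[
[v]^p=\iint|\delta v|^pK,\qquad\langle Lv,\varphi\rangle=\frac12\iint J_p(\delta v)\,\delta\varphi\,K .
\]
We put $P=p^*-p=sp/\gs$ and $\bar u=|x|^{\gs}u$. We also put $f(x,t)=\mu|x|^{-sp}t^{p-1}+t^{p^*-1}$ and $F(x,t)=\int_0^tf(x,\cdot)$. Then \eqref{P} reads $Lu=(\mu+\bar u^P)|x|^{-sp}u^{p-1}$. It is invariant under the \emph{dilations} $u\mapsto r^{\gs}u(r\,\cdot)$. A \emph{copy} of a solution $u$ is a function $a\,u(z+r\,\cdot)$ with $a,r>0$.

We use the Caccioppoli inequality, the weak comparison principle, and the fact that a minimum of supersolutions is a supersolution. We also use Picone's inequality $J_p(\delta v)\,\delta(\varphi^p/v^{p-1})\le|\delta\varphi|^p$ for $v>0$ and $\varphi\ge0$ \cite{BF}, and the following results.
\begin{enumerate}
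\item[(F1)] \cite{DKP} Fix $\gamma_1\in(\gamma_c,\frac N{p-1})$ and put $q_0=N/\gamma_1>p-1$. If $v\ge0$ and $Lv\ge0$ in $\R^N$, then
\begin{equation}\label{WH}
\Big(\fint_Bv^{q_0}\Big)^{1/q_0}\le C\inf_Bv\quad\text{for every ball }B.
\end{equation}
\item[(F2)] \cite{IMS} If $v$ and $Lv$ are bounded in $B_2$, then $v\in C^\alpha(B_1)$ for some $\alpha(N,s,p)>0$. The norm is controlled by these two bounds and the norm of $v$ in $L^{p-1}_{sp}$.
\item[(F3)] \cite[Theorem 1.2]{BS} If $Lv\in C^\beta_{\rm loc}$, then $v\in C^\alpha_{\rm loc}$ for all $\alpha<\min\{1,\frac{sp+\beta}{p-1},\frac{sp}{(p-2)_+}\}$.
\item[(F4)] \cite{KKL,BaM} Let $v$ and $Lv$ be continuous near $x_0$. Let $\varphi\in L^{p-1}_{sp}$ be $C^2$ near $x_0$, with $\varphi(x_0)=v(x_0)$ and $\nabla\varphi(x_0)\neq0$. If $\varphi\ge v$ in $\R^N$, then $L\varphi(x_0)\le Lv(x_0)$. If $\varphi\le v$, the reverse inequality holds.
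\end{enumerate}

Any $v$ satisfying \eqref{WH} also satisfies, for $r<R$,
\begin{equation}\label{tail}
r^{sp}\int_{|y-z|>r}v_y^{p-1}K(z,y)\,dy\le C\inf_{B_r(z)}v^{p-1},\qquad \inf_{B_r(z)}v\le C\Big(\frac Rr\Big)^{\gamma_1}\inf_{B_R(z)}v .
\end{equation}
Suppose next that $v\ge|x|^{-\gamma}$, with equality at a point $x_0\in\Sph$. Suppose that $Lv=g|x|^{-sp}v^{p-1}$ near $x_0$, with $v$ and $g$ continuous there. Apply (F4) with $\varphi=|x|^{-\gamma}$ in a shrinking ball around $x_0$ and $\varphi=v$ elsewhere. This gives
\begin{equation}\label{touch}
(p-1)\int_{\R^N}\int_{|y|^{-\gamma}}^{v_y}|1-t|^{p-2}\,dt\,K(x_0,y)\,dy\le\Phi(\gamma)-g(x_0).
\end{equation}
In particular $v\equiv|x|^{-\gamma}$ if $g(x_0)=\Phi(\gamma)$, as in the touching lemma of \cite{BM}.

\subsection{Basic estimates}
\begin{lemma}\label{basic}
Let $u$ be a solution and $u_T=\min\{u,T\}$.
\begin{enumerate}
\item[(i)] $u$ is positive and belongs to $C^\alpha_{\rm loc}(\RO)$ for all $\alpha<\min\{1,\frac{sp}{(p-2)_+}\}$.
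\item[(ii)] $[u_T]^p_{W^{s,p}(B_r(z))}\le CT^pr^{N-sp}$ for every ball, $Lu_T\ge0$ in $\R^N$, and $u$ satisfies \eqref{WH}.
\item[(iii)] $\inf_{B_r(z)}u\le C(N,s,p)\,r^{-\gs}$ for every ball.
\item[(iv)] $u\ge c|x|^{-\eps_0}$ near the origin, where $\eps_0=\eps_0(N,s,p,\mu)>0$. We set $u(0)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(ii) The function $u_T$ is a supersolution in $\RO$. Testing with $(T-u_T)\zeta^p$ gives $[(T-u_T)\zeta]\le CT[\zeta]$ for $0\le\zeta\in C_c^\infty(\RO)$. A cutoff at radius $\eps$ around the origin has energy $O(\eps^{N-sp})$. Hence the estimate and the inequality $Lu_T\ge0$ extend across the origin. Now apply (F1) and let $T\to\infty$.

(i) Positivity follows from \eqref{WH}. For boundedness we may work in $B_2(z)$ with $|z|=4$. Put $k_j=(2-2^{-j})k$ and $Y_j=\int_{B_{1+2^{-j}}(z)}(u-k_j)_+^{p^*}$, where $k\ge1$ exceeds the tail of $u$. On $\{u>k_{j+1}\}$ we have $u\le2^{j+2}(u-k_j)$. So the Caccioppoli and Sobolev inequalities give $Y_{j+1}\le C^{j+1}Y_j^{p^*/p}$. For large $k$ the number $Y_0$ is small, and therefore $u\le2k$ in $B_1(z)$. The function $f(x,u(x))$ has locally the same H\"older exponent as $u$. So (F2) and repeated use of (F3) give (i).

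(iii) Testing with $\zeta^p/u^{p-1}$ gives $\int u^P\zeta^p\le\frac12[\zeta]^p$. Take for $\zeta$ a bump in a ball of radius $r/4$ contained in $B_r(z)\setminus\{0\}$.

(iv) Let $L\psi=1$ in $B_1$, with $\psi=0$ outside. Let $b=\inf_{B_R}u$, $|z|<\vartheta R$ and $r=|z|/2$. Put $\underline u=b\,\one_{B_R}+b\kappa\,\psi((\cdot-z)/r)$. For small fixed $\kappa$ and $\vartheta$ we have, in $B_r(z)$,
\[
L\underline u\le b^{p-1}(\kappa^{p-1}r^{-sp}+CR^{-sp})\le\mu(3r)^{-sp}b^{p-1}\le Lu .
\]
Comparison gives $\inf_{B_{\vartheta R}}u\ge(1+\kappa\psi(0))\inf_{B_R}u$. Iterating this proves (iv).
\end{proof}

By (i), condition \eqref{R} holds if $\frac{sp}{(p-2)_+}>\frac12$, that is, if $s>\frac12-\frac1p$. It also holds for radially nonincreasing solutions, since they are continuous and locally of bounded variation.

\begin{lemma}\label{comp}
\begin{enumerate}
\item[(i)] Let $v$ satisfy \eqref{WH}. If $v$ is continuous and $|Lv|\le\Lambda r^{-sp}v^{p-1}$ on $\overline{B_{2r}(z)}$, then $\sup_{B_r(z)}v\le C(\Lambda)\inf_{B_r(z)}v$.
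\item[(ii)] Let $v_k$ satisfy \eqref{WH}, with $\inf_{B_1}v_k\le C$ and $v_k\to v$ a.e. Then $v_k\to v$ in $L^{p-1}_{sp}$, and $v$ satisfies \eqref{WH}. Suppose that the $v_k$ are continuous and $|Lv_k|\le\Lambda v_k^{p-1}$ in an open set. Then the convergence there is locally uniform and in $W^{s,p}_{\rm loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d$ be the distance to $\partial B_{2r}(z)$, and let $x$ maximize $d^{\gamma_1}v$. By (F2) and \eqref{tail}, $v\ge v(x)/2$ in $B_{cd(x)}(x)$. So \eqref{WH} gives $d(x)^{\gamma_1}v(x)\le Cr^{\gamma_1}\inf_{B_{2r}(z)}v$.

(ii) The first two assertions follow from \eqref{WH}, $q_0>p-1$ and Fatou's lemma. Uniform convergence follows from (i) and (F2). The Caccioppoli inequality gives local bounds in $W^{s,p}$. For a cutoff $\zeta$ we have $\langle Lv_k,\zeta(v_k-v)\rangle\to0$, and the tail terms and the terms containing $\delta\zeta$ tend to zero. Strong convergence follows by uniform convexity.
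\end{proof}

By Lemma \ref{basic}(ii), every sequence of copies of solutions with $\inf_{B_1}v_k\le C$ has an a.e.\ convergent subsequence.

\subsection{Inner variations}
For a vector field $X$ put
\[
D_X=\dv X(x)+\dv X(y)-(N+sp)\frac{(X_x-X_y)\cdot(x-y)}{|x-y|^2},\qquad\mathcal S(v;X)=\frac1{2p}\iint|\delta v|^pD_XK .
\]
If $X$ has compact support, then $\int D_XK\,dx=0$ for $y\notin\supp X$. For $y$ away from $\supp X$ we therefore subtract $v_y^p$ from $|\delta v|^p$, and symmetrically in $x$. With this convention only $v\in L^{p-1}_{sp}$ is needed away from $\supp X$.

\begin{lemma}\label{stat}
If a solution $u$ satisfies \eqref{R}, then for all $X\in C_c^\infty(\RO;\R^N)$,
\[
\mathcal S(u;X)=\int\big[F(x,u)\dv X+X\cdot(\nabla_xF)(x,u)\big].
\]
\end{lemma}

\begin{proof}
Let $u^\eps=u\circ(\mathrm{id}+\eps X)^{-1}$. Comparing $u$ with its mollification at scale $|\eps|$, we get $\|u^\eps-u\|_2^2=o(\eps)$ from \eqref{R}. By convexity and Taylor's formula,
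\[
\frac1{2p}\iint(|\delta u^\eps|^p-|\delta u|^p)K\ge\langle Lu,u^\eps-u\rangle=\int[F(x,u^\eps)-F(x,u)]+o(\eps).
\]
After a change of variables both integrals are differentiable at $\eps=0$. Their derivatives are the two sides of the claimed identity, and $\eps$ may have either sign.
\end{proof}

A \emph{radial cutoff} is a radially nonincreasing $\eta\in C_c^\infty(\R^N)$ equal to $1$ near the origin. We put
\[
\Pi_\eta=|\delta v|^pD_{\eta x}-p\gs J_p(\delta v)\,\delta(\eta v),\qquad\mathcal T_\eta(v)=\frac1{2p}\iint\Pi_\eta K,
\]
with the same convention. Note that $\Pi_\eta=0$ if $\eta=1$ near both points, or if $\eta=0$ near both points.

Let $u$ satisfy \eqref{R} and let $\eta\in C_c^\infty(\R^N\setminus\{-z\})$. Lemma \ref{stat} and the equation tested with $\eta u$ give, for $v=u(z+\cdot)$,
\begin{equation}\label{poh}
\mathcal T_\eta(v)=\int F(z+x,v)\,x\cdot\nabla\eta+s\mu\int\eta\,v^p\,\frac{z\cdot(z+x)}{|z+x|^{sp+2}} .
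\end{equation}
The last term vanishes if $z=0$. It is nonnegative if $\eta\ge0$ is supported in $B_{|z|}$.

\section{Barriers and regular ends}\label{S3}

In this section and the next, $\tau=\log|x|$, $\nu\in\{0,\mu\}$ and $\gamma_\pm=\gamma_\pm(\nu)$. We set $\gamma_+(0)=\gamma_c$, and we use $\gamma_-$ only when $\nu=\mu$. Fix exponents with
\[
0<\gamma_0<\min\{\eps_0,\gamma_-(\mu)\},\qquad\gamma_-(\mu)<\gamma'<\gs<\gamma''<\gamma_+(\mu),\qquad\gamma_1<\gamma_2<\tfrac N{p-1}.
\]
Put $\theta_0=\frac12\min\{sp,\ \gamma_0,\ N-(p-1)\gamma_2,\ P(\gs-\gamma'),\ P(\gamma''-\gs)\}$, and let $0<\theta<\theta_0$.

Let $h(\tau)>0$ be smooth with $|h'|\le\theta h$. We call $W=e^{-\phi(\tau)}$
\begin{itemize}
\item an \emph{upper barrier} if $\phi'=\gamma_-+h\le\gamma''$ or $\phi'=\gamma_+-h\ge\gamma'$;
\item a \emph{lower barrier} if $\phi'=\gamma_--h\ge\gamma_0$ or $\phi'=\gamma_++h\le\gamma_2$.
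\end{itemize}
The condition on $h$ is preserved by positive linear combinations. It holds for constants, and for the translates and reflections of
\[
\sigma(\tau)=(1+e^{-\theta\tau})^{-1},\qquad\varpi(\tau)=1/\cosh\theta\tau .
\]

\begin{lemma}\label{bar}
For a small fixed $\theta$ the following holds. Let $v$ satisfy \eqref{WH}. Let $Lv=g|x|^{-sp}v^{p-1}$ near $x_0$, with $v,g$ continuous there and $g(x_0)\ge\nu$. Let $\tau_0=\log|x_0|$ and $D\ge1$. Suppose that on $\{|\tau-\tau_0|\le D\}$ the quotient $v/W$ is maximal at $x_0$ for an upper barrier $W$, or minimal at $x_0$ for a lower barrier $W$. Then, respectively,
\[
h(\tau_0)\le C\big(g(x_0)-\nu+e^{-\theta_0D}\big)\qquad\text{or}\qquad h(\tau_0)\le Ce^{-\theta_0D}.
\]
\end{lemma}

\begin{proof}
We may assume $\tau_0=0$ and $v(x_0)=W(x_0)=1$. Then $|\phi(\xi)-\phi'(0)\xi|\le\theta h(0)\xi^2e^{\theta|\xi|}$. Hence, with $\xi=\log|y|$,
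\[
\big|J_p(1-W_y)-J_p(1-|y|^{-\phi'(0)})\big|\le C\theta h(0)\,\xi^2e^{\theta_0|\xi|}\sup_{\gamma_0\le\gamma\le\gamma_2}|1-e^{-\gamma\xi}|^{p-2}e^{-\gamma\xi}.
\]
The factor after $h(0)$ is $O(|\xi|^p)$ near $\xi=0$ and is integrable against $K(x_0,y)\,dy$. So $|LW(x_0)-\Phi(\phi'(0))|\le C\theta h(0)$. The roots $\gamma_\pm$ are simple. Thus, for small $\theta$, we have $LW(x_0)\ge\nu+ch(0)$ for upper barriers and $LW(x_0)\le\nu-ch(0)$ for lower barriers.

Apply (F4) with $\varphi=W$ in the annulus. Outside it take $\varphi=v$ in the first case and $\varphi=0$ in the second. In the first case \eqref{WH} gives $\int_{B_r}v^{p-1}\le Cr^{N-(p-1)\gamma_2}$ for $r=e^{-D}$, and \eqref{tail} controls the outer region. In both cases $|L\varphi(x_0)-LW(x_0)|\le Ce^{-\theta_0D}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{low}
Let $v$ be a copy of a solution, with no translation if $\nu=\mu$. For every $\eps>0$ there is $D$, independent of $v$, such that for all $T\in\R$,
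\[
\inf_{\tau\ge T}|x|^{\gamma_+}v\ge(1-\eps)\inf_{|\tau-T|\le D}|x|^{\gamma_+}v .
\]
If $\nu=\mu$, the same holds with $\gamma_-$ and $\{\tau\le T\}$.
\end{lemma}

\begin{proof}
Take the lower barrier with $h=\eps'\varpi(\tau-T)+h_0\sigma(\tau-T')$, where $\gamma_1<\gamma_++h_0<\gamma_2$ and $\eps'$ is small. By \eqref{tail}, $v/W\to\infty$ at infinity. So $v/W$ attains its minimum over $\{\tau\ge T-D\}$. If it did so with $\tau_0\ge T$, Lemma \ref{bar} would give
\[
\eps'e^{-\theta(\tau_0-T)}\le Ce^{-\theta_0(D+\tau_0-T)},
\]
which is false for large $D$. Let $T'\to\infty$. In the limit $|x|^{\gamma_+}W$ varies by a factor at most $e^{C\eps'}$, which proves the first claim. The second is proved in the same way, with $\gamma_0<\gamma_--h_0<\eps_0$ and Lemma \ref{basic}(iv).
\end{proof}

\begin{lemma}\label{ratio}
Let $v$ satisfy \eqref{WH}. Suppose that $Lv=g|x|^{-sp}v^{p-1}$ near an end, with $v,g$ continuous and $0\le g-\nu\le Ce^{-\theta_0|\tau|}$. Let $\gamma\in\{\gamma_-,\gamma_+\}$ and $q=|x|^\gamma v$. If $a=\liminf q\in(0,\infty)$ at that end, then $q\to a$ there.
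\end{lemma}

\begin{proof}
Choose $x_k$ with $q(x_k)\to a$ and with $T_k=\log|x_k|$ tending monotonically to the end. By Lemma \ref{comp} and (F2), the functions $|x_k|^\gamma v(|x_k|\,\cdot)$ are precompact. Every limit solves $Lw=\nu|x|^{-sp}w^{p-1}$ and is touched from below by $a|x|^{-\gamma}$. By \eqref{touch} it equals $a|x|^{-\gamma}$. So $q\to a$ uniformly on $\{|\tau-T_k|\le D\}$, for each $D$.

Take the upper barrier at the root $\gamma$ with $h=\eps\varpi(\tau-T_k)+\eps\varpi(\tau-T_{k+1})$. Maximize $v/W$ over the $D$-neighbourhood of the interval between $T_k$ and $T_{k+1}$. Suppose the maximum lies in that interval, at distance $d$ from the nearer endpoint. Then Lemma \ref{bar} gives
\[
\eps e^{-\theta d}\le Ce^{-\theta_0(|T_k|+d)}+Ce^{-\theta_0(D+d)},
\]
which is false for large $D$ and $k$. Hence $\limsup q\le ae^{C\eps}$ for every small $\eps>0$.
\end{proof}

\begin{proposition}\label{regend}
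If $u$ is a solution and $\bar u\to0$ at an end, then that end is regular.
\end{proposition}

\begin{proof}
We treat the origin. At infinity one reverses $\tau$, replaces $\gamma_-$ by $\gamma_+$, and exchanges $\gamma'$ and $\gamma''$.

First take the upper barrier with $\phi'=\gamma'+(\gamma''-\gamma')\sigma(T_1-\tau)$ and $\phi(0)=0$. Then $u/W\to0$ at the origin, and $h\ge\gamma'-\gamma_-$. We have $g-\mu=\bar u^P\to0$. So by Lemma \ref{bar} there are $T_0$ and $D$, independent of $T_1$, such that the maximum of $u/W$ over $\{\tau\le T_0\}$ is attained where $\tau\ge T_0-D$. Letting $T_1\to-\infty$ gives $u\le C|x|^{-\gamma'}$. Hence $\bar u^P\le Ce^{\theta_0\tau}$ for $\tau\le0$.

Next take $\phi'=\gamma_-+h$ with $h=(\gamma''-\gs)\varpi(\tau)+(\gs-\gamma_-)\sigma(T_1-\tau)$. Maximize $u/W$ over $\{\tau\le0\}$. If $\tau_0\le-1$, Lemma \ref{bar} gives $e^{\theta\tau_0}\le Ce^{\theta_0\tau_0}$. Thus $\tau_0$ is bounded independently of $T_1$. Letting $T_1\to-\infty$ gives $u\le C|x|^{-\gamma_-}$.

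Lemma \ref{low} gives $u\ge c|x|^{-\gamma_-}$, and Lemma \ref{ratio} gives the limit.
\end{proof}

\section{A positive mass theorem}\label{S4}

Let $\gamma=\gamma_+(\nu)$ and $\omega=|x|^{-\gamma}$. For a radial cutoff $\eta$ put
\[
\mathcal P_\eta(v)=\mathcal T_\eta(v)-\frac\nu p\int|x|^{-sp}v^p\,x\cdot\nabla\eta .
\]

\begin{proposition}\label{mass}
Let $v_k$ be as in Lemma \ref{low}, with $\inf_{B_1}v_k=1$ and $v_k\to v$ a.e. Assume the following for some $r_1>0$.
\begin{enumerate}
\item[(a)] In $B_{r_1}\setminus\{0\}$ we have $v_k\le C_k|x|^{-\gs}$ and $Lv_k=g_k|x|^{-sp}v_k^{p-1}$. The $g_k$ are uniformly bounded there, and $g_k\to\nu$ locally uniformly.
\item[(b)] $v\ge|x|^{-\gs}$ in $B_{r_1}$.
\item[(c)] $\liminf_k\mathcal P_\eta(v_k)\ge0$ for every radial cutoff $\eta$ supported in $B_{r_1}$.
\end{enumerate}
Then $v=a\omega$ a.e.\ in $\R^N$, for some $a>0$.
\end{proposition}

\begin{proof}
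\step{Step 1: the quotient $q=v/\omega$ tends to its infimum at the origin.}
By Lemmas \ref{low} and \ref{comp}(i), $v_k\le C\omega$ near the origin, uniformly in $k$. By Lemma \ref{comp}(ii), $Lv=\nu|x|^{-sp}v^{p-1}$ in $B_{r_1}\setminus\{0\}$. Let $a=\liminf_{x\to0}q<\infty$.

Suppose $a=0$. By Lemma \ref{comp}(i), there is a sequence of values $T_1\to-\infty$ along which $q\to0$ on $\{|\tau-T_1|\le D\}$, for each $D$. Let $T_0=\log(r_1/2)$, $T\le T_0-D$ and $h_1=\frac12(\gs-\gamma')$. Take the upper barrier with $\phi(T_0)=0$, $\phi'=\gamma-h$ and
\[
h=(\gamma-\gamma'-h_1)\sigma(\tau-T)+h_1\varpi(\tau-T_1).
\]
Maximize $v/W$ over $T_1-D\le\tau\le T_0$. At distance $D'\ge D$ from the boundary of this interval we have $h\ge ce^{-\theta(D'-D)}$. So for large fixed $D$, Lemma \ref{bar} places the maximum within distance $D$ of an endpoint. Near the left endpoint, $v/W\le C_Tq\to0$. Letting $T_1\to-\infty$ and then $T\to-\infty$ gives $v\le C|x|^{-\gamma'-h_1}$ near the origin. This contradicts (b).

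Thus $a>0$, and $q\to a$ by Lemma \ref{ratio}. Lemma \ref{low}, applied to $v_k$ with $T$ very negative, now gives $q\ge a$ a.e.\ in $\R^N$.

We divide by $a$ and suppose, for a contradiction, that $q\not\equiv1$. By \eqref{touch}, $q>1$ in $B_{r_1}\setminus\{0\}$. Fix a ball $B=B_{r_0}$ with $r_0<r_1$, in which $q\le2$ and $v_k\le C\omega$. Let $B'=B_{r_0/2}$.

\step{Step 2: $\mathcal P_\eta$ in ground-state form.}
In this step $z\ge0$ is any function and $q=z/\omega$. Put
\[
j_{xy}=z_x\big[J_p(\delta z)-J_p(q_x\delta\omega)\big],\qquad\mathfrak B=j_{xy}+j_{yx}=|\delta z|^p-J_p(\delta\omega)\,\delta(z^p/\omega^{p-1})\ge0 .
\]
We order each pair so that $\rho=\omega_y/\omega_x\le1$. Then $\mathfrak B=\omega_x^p\mathfrak b$, where
\[
\mathfrak b=|q_x-\rho q_y|^p-(1-\rho)^{p-1}(q_x^p-\rho q_y^p).
\]
Let $z\in W^{s,p}\cap L^\infty$ have compact support in $\RO$. The equation for $\omega$ gives $\iint\mathfrak BK=[z]^p-2\nu\int|x|^{-sp}z^p$. Apply this to the function $z^\eps$ defined by $z^\eps(e^{\eps\eta(x)}x)=e^{-\gs\eps\eta(x)}z(x)$, and change variables. This multiplies $\omega$ by $e^{-\gamma\eps\eta}$ and $q$ by $e^{(\gamma-\gs)\eps\eta}$. Differentiating at $\eps=0$, we obtain
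\begin{equation}\label{gs}
\mathcal P_\eta(z)=\mathcal G_\eta(z):=\frac1{2p}\iint\big[p(\gamma-\gs)(\eta_xj_{xy}+\eta_yj_{yx})+\mathcal R\big]K,
\end{equation}
where
\[
\mathcal R=(D_{\eta x}-p\gamma\eta_x)\mathfrak B+\gamma\,\delta\eta\,\omega_x^p\,\rho\,\partial_\rho\mathfrak b .
\]
The integrand in \eqref{gs} vanishes if $\eta=1$ near both points, or if $\eta=0$ near both points.

We need two estimates, whose constants do not change when $\eta$ is dilated. First let $\rho$ stay away from $1$ and let $q$ be bounded. Then $\partial_\rho\mathfrak b$ is bounded, and $\mathfrak b=0$ at $\rho=0$. Hence
\begin{equation}\label{far}
|j_{xy}|+|j_{yx}|+|\mathcal R|\le C\omega_x^{p-1}\omega_y .
\end{equation}
Note that $\omega^{p-1}$ is locally integrable.

Next let $1\le q_x,q_y\le2$, and put $\mathsf a=\omega_x\omega_y(|\delta\omega|+\omega_x|\delta q|)^{p-2}$. Then
\begin{equation}\label{near}
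j_{xy}\asymp\mathsf a\,\delta q\asymp-j_{yx},\qquad\mathfrak B+|\mathcal R|\le C\,\mathsf a\,|\delta q|^2 .
\end{equation}
Here $\asymp$ means equality up to a factor between two positive constants. The first part follows from $\delta z=q_x\delta\omega+\omega_y\delta q$ and its mirror image. Picone's inequality gives $q_x^{-p}j_{xy}+q_y^{-p}j_{yx}\le0$. So $\mathfrak B\le(1-(q_y/q_x)^p)j_{xy}\le C\mathsf a|\delta q|^2$.

For $\mathcal R$, put $\Delta=1-\rho$. We have $|\delta\eta|\le C\Delta$ because $\eta$ is radial. By homogeneity take $q_x=1$ and $q_y=1-d$. Then
\[
\partial_\rho\mathfrak b=-p(1-d)J_p(\Delta+\rho d)+(p-1)\Delta^{p-2}\big(1-\rho(1-d)^p\big)+\Delta^{p-1}(1-d)^p .
\]
This function of $d$ and its first derivative vanish at $d=0$. For $|d|\le\Delta/2$ its second derivative is $O(\Delta^{p-3})$. For $|d|>\Delta/2$ we have directly $\Delta|\partial_\rho\mathfrak b|\le C|d|^p$. In both cases $\Delta|\partial_\rho\mathfrak b|\le C(\Delta+|d|)^{p-2}d^2$, which proves \eqref{near}.

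Finally, let $\supp\eta\subset B'$. The integrand in \eqref{gs} differs from $\Pi_\eta$ by an expression $z_x^pE_{xy}+z_y^pE_{yx}$, with $E$ independent of $z$. The integral $\int|E_{xy}|K\,dy$ is bounded for $x\in B$ away from the annulus where $0<\eta<1$. Since $v_k^p\in L^1(B)$, we may cut off near $0$ and $\partial B$ and pass to the limit. So \eqref{gs} also holds for $z=v_k\one_B$.

\step{Step 3: passage to the limit.}
For $x\in B'$ and $t\geq0$ put
\[
G_k(x,t)=\frac1p\int_{\R^N\setminus B}\big(t^p+v_k(y)^p-|t-v_k(y)|^p\big)K\,dy,
\]
and define $G$ from $v$ in the same way. The bracket is nonnegative, $p$-homogeneous, and nondecreasing in both $t$ and $v_k(y)$. Hence $0\le t\,\partial_tG_k\le pG_k$ and $|\nabla_xG_k|\le CG_k$. We evaluate $G_k$ at $t=v_k(x)$ and use $N-p\gs=sp$. If $\supp\eta$ is small, then
\begin{align*}
\mathcal P_\eta(v_k\one_B)-\mathcal P_\eta(v_k)&=\int\big[G_k\dv(\eta x)+\eta\,x\cdot\nabla_xG_k-\gs\eta\,v_k\,\partial_tG_k\big]\\
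&\ge\int\Big(\frac{sp}2\eta-|x\cdot\nabla\eta|\Big)G_k .
\end{align*}
We have $\mathcal G_\eta(v_k\one_B)\to\mathcal G_\eta(v\one_B)$, and this limit is finite. Indeed, on compact annuli in $B$ the integrand is $O(|\delta v_k|^p+|x-y|^p)$, and Lemma \ref{comp}(ii) applies. All other pairs are covered by \eqref{far}. So (c) and Fatou's lemma give
\begin{equation}\label{limit}
\mathcal G_\eta(v\one_B)\ge\int\Big(\frac{sp}2\eta-|x\cdot\nabla\eta|\Big)G(x,v).
\end{equation}
In particular $G(x,v)\in L^1(B')$.

\step{Step 4: the flux is nonnegative.}
From now on $z=v$. Put $Z(x)=\int_{\R^N\setminus B}j_{xy}K\,dy$. In $B'$ we have $|Z|\le C\omega^{p-1}+v\,\partial_tG$, so $Z\in L^1(B')$. For $\psi\in W^{s,p}\cap L^\infty$ with compact support in $B\setminus\{0\}$,
\[
\mathcal F(\psi):=\frac12\iint_{B\times B}(\psi_xj_{xy}+\psi_yj_{yx})K+\int\psi Z=\langle Lv,\psi v\rangle-\Big\langle L\omega,\frac{\psi v^p}{\omega^{p-1}}\Big\rangle=0 .
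\]
Note that $\psi_xj_{xy}+\psi_yj_{yx}=\delta\psi\,j_{xy}+\psi_y\mathfrak B$.

Take $\psi=\zeta\,(q-1-\eps)_+$, where $\zeta\in C_c^\infty(B)$ equals $1$ on $B'$. By Step 1, $\psi$ vanishes near the origin. On $B'\times B'$ the integrand is at least $c\,\mathsf a|\delta\psi|^2$. All other terms are bounded uniformly in $\eps$. Letting $\eps\to0$, we get
\begin{equation}\label{en}
\iint_{B\times B}\mathsf a|\delta q|^2K<\infty .
\end{equation}
Hence $\mathcal F(\psi)$ is also defined when $\psi$ is constant near the origin. By linearity it then equals $\psi(0)\mathcal F_0$, for a fixed number $\mathcal F_0$.

Use $\eta(\cdot/r)$ in \eqref{limit} and let $r\to0$. By \eqref{far}, \eqref{near} and \eqref{en}, the term $\mathcal R$ and the pairs outside $B\times B$ contribute $o(1)$. The integrals of $G$ and $Z$ also tend to zero. Thus $(\gamma-\gs)\mathcal F_0\ge0$.

\step{Step 5: the flux is negative.}
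Let $\kappa>0$ be small and $\psi=(1+\kappa-q)_+\one_B$. Since $q\ge c_0>1$ on $B\setminus B'$, this function is supported in $B'$. The truncations $\min\{\psi,\kappa-\eps\}$ are constant near the origin. So \eqref{en} and dominated convergence give $\mathcal F(\psi)=\kappa\mathcal F_0$.

Consider $x,y\in B$, now labelled so that $q_x\le q_y$. If $\psi_y>0$, then $|\delta\psi|=|\delta q|$. Therefore, by \eqref{near} and for small $\kappa$,
\[
\delta\psi\,j_{xy}+\psi_y\mathfrak B\le-(c-C\kappa)\,\mathsf a|\delta\psi||\delta q|\le0 .
\]
The pairs with $y\in B\setminus B'$ alone contribute at most $-c_1\int\psi\,\omega^{p-1}$, with $c_1>0$ independent of $\kappa$. Since $q\ge1$ outside $B$, we have $Z\le C\kappa\,\omega^{p-1}$ on $\{\psi>0\}$. So $\mathcal F_0<0$ for small $\kappa$. This contradicts Step 4.
\end{proof}

\section{The chord inequality}\label{S5}

\subsection{An inequality for supersolutions}
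Fix $e\in\Sph$ and write $x=(x',x_e)$ with $x_e=x\cdot e$. For a continuous $w\ge0$ let $A=\{(x,t):0<t<w(x)\}$. The \emph{chord} of $(x,t)\in A$ is the component of $\{w>t\}\cap(x+\R e)$ that contains $x$. We denote its endpoints by $x^-$ and $x^+$, with $x_e^-<x_e^+$. Its length is $\ell$, and $m=\frac12(x_e^-+x_e^+)$. For a second point $(y,t')\in A$ we write $m'$. Two chords are \emph{separated} if their projections on $\R e$ are disjoint.

Let $Y$ be a smooth Lipschitz function with $\eta:=\partial_eY\ge0$. Below, $\partial_eK$ is taken in $x$. Put
\begin{align*}
\mathcal M(g)&=\iint_A\frac{\big(Y(x^+)-Y(x',m)\big)g(x^+)+\big(Y(x',m)-Y(x^-)\big)g(x^-)}{\ell}\,dx\,dt,\\
\mathcal I&=(p-1)\int_{A\times A}\one_{\{t>t',\text{ chords separated}\}}(t-t')^{p-2}\,|Y(y',m)-Y(y',m')|\,|\partial_eK|,\\
Q&=(\eta_x+\eta_y)K+\big(Y_x-Y(x',m)-Y_y+Y(y',m)\big)\partial_eK,\\
\mathcal Q&=\iint_{\{w_x>w_y\}}\int_{w_y}^{w_x}(t-w_y)^{p-1}Q\,dt\,dx\,dy .
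\end{align*}
The functional $\mathcal M$ is a positive measure of total mass $\int\eta w$. Also $|Q|\le CK$.

\begin{proposition}\label{chord}
Let $0\le w\in\Dsp$ be continuous and tend to zero at infinity. Let $Lw\ge g$ in $\R^N$, where $g$ is bounded and uniformly continuous. Assume that $g_+$ and $\eta$ have compact support. Then
\[
\mathcal M(g)+\mathcal I\le\mathcal Q .
\]
\end{proposition}

\begin{proof}
Let $k=k_n=(|x-y|^2+n^{-2})^{-(N+sp)/2}$. Let $L_n$ be the operator with kernel $k_n$, and $\mathcal E_n(z)=\frac1{2p}\iint|\delta z|^pk_n$. We write $\mathcal E$ for the same energy with kernel $K$.

\step{Step 1: bounded kernels.}
Let $0\le w\in C_c(\R^N)$ be arbitrary. We claim that $\mathcal M(L_nw)+\mathcal I\le\mathcal Q$, with $k$ in place of $K$.

Put $X(x,t)=Y(x)-Y(x',m)$ and
\[
H(x,t)=\int J_p(t-w_y)\,k\,dy=t^{p-1}\|k\|_1-(p-1)\iint_A|t-t'|^{p-2}k\,dy\,dt' .
\]
At the endpoints of a chord we have $w=t$, so $L_nw=H(\cdot,t)$ there. Along a chord $m$ is constant. Therefore $\mathcal M(L_nw)=\iint_A\partial_e(XH)$. Symmetrizing in the two points of $A$ gives
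\begin{align*}
\mathcal M(L_nw)={}&\|k\|_1\iint_At^{p-1}\eta-(p-1)\int_{A\times A,\ t>t'}(t-t')^{p-2}Q\\
&+(p-1)\int_{A\times A,\ t>t'}(t-t')^{p-2}\big(Y(y',m)-Y(y',m')\big)\partial_ek .
\end{align*}
Integration by parts gives $\int_{\R^N}Q\,dy=\eta_x\|k\|_1$. So the first line is the integral of $(p-1)(t-t')^{p-2}Q$ over $\{w_y\le t'<t<w_x\}$. This is $\mathcal Q$.

In the second line, fix two chords. The integral of $k$ over their product is an even function of $m-m'$, nonincreasing in $|m-m'|$. This is because a convolution of symmetric nonincreasing functions on $\R$ is again symmetric and nonincreasing. The derivative of this integral in $m$ is the integral of $\partial_ek$. Since $Y(y',\cdot)$ is nondecreasing, each pair of chords gives a nonpositive contribution. For separated chords the integrand itself is nonpositive, and these pairs contribute $-\mathcal I$. This proves the claim.

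\step{Step 2: approximation.}
We now take $w$ as in the statement. Along a subsequence we construct $0\le w_n\in C_c(\R^N)$ with
\begin{equation}\label{appr}
w_n\to w\ \text{ and }\ L_nw_n\ge g-o(1)\ \text{ uniformly},\qquad\limsup\mathcal E_n(w_n)\le\mathcal E(w).
\end{equation}
Let $h=h_n$ minimize the convex functional $\mathcal E_n(w+h)+\frac12\int h^2-\int gh$ over $0\le h\in L^2$. Put $z=w+h$. Then $L_nz+h\ge g$ a.e., with equality where $h>0$.

Write $z^a=z(\cdot+a)$, and let $\eps>\|w^a-w\|_\infty+\|g^a-g\|_\infty$. The set $\{z^a-z>\eps\}$ has finite measure. On it $h^a>h+\|g^a-g\|_\infty$, so $L_nz^a<L_nz$ there. On the other hand, monotonicity of $J_p$ gives
\[
\int(L_nz^a-L_nz)\min\{1,(z^a-z-\eps)_+\}\ge0 .
\]
So this set is null. Thus the $h_n$ have a common modulus of continuity.

Comparison with $h=0$ gives
\[
\mathcal E_n(w+h_n)+\frac12\int h_n^2+\int g_-h_n\le\mathcal E(w)+\int g_+h_n .
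\]
So the $h_n$ are bounded in $L^2$. A subsequence converges locally uniformly to some $h\ge0$, which tends to zero at infinity. Testing $Lw\ge g$ with $(h-\eps)_+$ gives $\langle Lw,h\rangle\ge\int gh$. By Fatou's lemma and convexity,
\[
\mathcal E(w+h)+\frac12\liminf\int h_n^2\le\mathcal E(w)+\int gh\le\mathcal E(w+h).
\]
Hence $h_n\to0$ in $L^2$ along a subsequence, and therefore uniformly. The functions $w_n=(w+h_n-\eps_n)_+$ satisfy \eqref{appr} if $\eps_n\to0$ fast enough.

\step{Step 3: the limit.}
By \eqref{appr} and Fatou's lemma, $|\delta w_n|^pk_n\to|\delta w|^pK$ in $L^1(\R^{2N})$. For fixed $x$, the endpoints $x^\pm$ are monotone in $t$, hence continuous at a.e.\ $t$. At such $(x,t)$ the chords of $w_n$ converge to the chord of $w$. We apply Step 1 to $w_n$. The terms $\mathcal M(g)$ and $\mathcal Q$ converge by dominated convergence, and Fatou's lemma applies to $\mathcal I$.
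\end{proof}

\subsection{The local interaction estimate}
We write $\E$ and $\Prob$ for the mean and the probability over $e\in\Sph$. Fix $\beta\in(0,1)$ with $\beta\le q_0$, $\beta\gs<1$ and $p+p\beta\le p^*-\beta$.

Let $u$ be a solution and $w\le u$. If the chord of $(x,t)$ is longer than $r$, then one of the segments $[x,x\pm\frac r2e]$ lies in $\{u>t\}$. By \eqref{WH} and Lemma \ref{basic}(iii), this set has density at most $C(tr^{\gs})^{-\beta}$ in $B_{r/2}(x)$. Hence
\begin{equation}\label{len}
\Prob(\ell>r)\le C(tr^{\gs})^{-\beta},\qquad\E\min\{1,\ell\}\le Ct^{-\beta}.
\end{equation}
For a ball $B$, let $\mathcal I_e(B)$ be the integral of $(t-t')^{p-2}|m-m'|\,|\partial_eK|$ over the pairs $(x,t),(y,t')$ with $t>t'$ whose chords for $u$ are separated and contained in $B$. This quantity is invariant under dilations.

\begin{lemma}\label{inter}
If $u$ is a solution and $0\notin B_{8r}(\xi)$, then
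\[
\E\,\mathcal I_e(B_r(\xi))\le C+Cr^{-\beta\gs}\int_{B_{7r}(\xi)}u^{p^*-\beta}.
\]
\end{lemma}

\begin{proof}
We take $r=1$ and center all balls at $\xi$. Put $\mathcal U=\int_{B_7}(1+u)^{p^*-\beta}$. By \eqref{tail} and Lemma \ref{basic}(iii), the tails of $u$ are bounded by a constant.

\step{Step 1: localization.}
Let $\chi\in C_c^\infty(B_6)$, with $0\le\chi\le1$ and $\chi=1$ on $B_5$. Put $\psi=\chi^{p/(p-\beta)}u$. Let $w$ minimize $[w]$ among the functions in $\Dsp$ with $w\ge\psi$. Then $Lw\ge0$.

Let $\eps=\|\psi^a-\psi\|_\infty$ and $\phi=(w^a-w-\eps)_+$. Minimality gives $\langle Lw^a,\phi\rangle\le0\le\langle Lw,\phi\rangle$, so $\phi=0$. Thus $w$ is uniformly continuous, and it tends to zero at infinity. The same argument with $(w-u_T-\eps)_+$ and large $T$ gives $w\le u$.

Hence $w=u$ in $B_5$, and $Lw\ge Lu$ there. So $Lw\ge g:=\zeta u^{p^*-1}$ in $\R^N$, where $\zeta\in C_c^\infty(B_5)$, $0\le\zeta\le1$ and $\zeta=1$ on $B_4$. The function $w$ is positive, and the measure $Lw$ is carried by $\{w=\psi\}\subset B_6$. So Lemmas \ref{comp}(i) and \ref{basic}(iii) give $w\le C|x-\xi|^{-\gs}$ outside $B_7$.

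\step{Step 2: weighted energy.}
Let $\varphi=\chi u^{1-\beta/p}$. On $\{w=\psi\}$ we have $w^{1-\beta}=\varphi^p/w^{p-1}$. Testing $Lw$ with $(w^{1-\beta}-\eps)_+$ and using Picone's inequality, we get
\[
\mathcal W:=\iint_{\{w_x>w_y\}}|\delta w|^pw_x^{-\beta}K\le C\langle Lw,\varphi^p/w^{p-1}\rangle\le C[\varphi]^p\le C\,\mathcal U .
\]
The last step is the Caccioppoli inequality for $u$ with test function $\chi^pu^{1-\beta}$. It rests on the following consequence of Young's inequality, valid for $u_x\ge u_y$:
\[
J_p(\delta u)\,\delta(\chi^pu^{1-\beta})\ge c\max\{\chi_x,\chi_y\}^p|\delta u|^pu_x^{-\beta}-Cu_x^{p-\beta}|\delta\chi|^p .
\]
We deduce two bounds. For the first we split at $|x-y|=w_x^{-\beta}$, and for the second we use Young's inequality:
\begin{align}
\iint_{\{w_x>w_y\}}|\delta w|^p\min\{1,|x-y|\}K&\le\mathcal W+C\int_{\{w>1\}}w^{p+\beta sp}\le C\,\mathcal U,\label{e1}\\
\iint_{\{w_x>w_y\}}|\delta w|^{p-1}w_y|\delta\eta|K&\le\mathcal W+\iint w_x^{p+\beta(p-1)}|\delta\eta|^pK\le C\,\mathcal U.\label{e2}
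\end{align}
Here $0\le\eta\in C_c^\infty(B_3)$ is fixed, with $\eta=1$ on $B_2$.

\step{Step 3: cancellation.}
Apply Proposition \ref{chord} with $Y(x)=\int_{-\infty}^{x_e}\eta(x',\cdot)$. Then $\mathcal I\ge(p-1)\mathcal I_e(B_1)$. A chord that is shorter than $1$ and meets $B_3$ has $g=t^{p^*-1}$ at both endpoints. So \eqref{len} gives
\[
\E\,\mathcal M(g)\ge\iint_A\eta\,t^{p^*-1}\,\Prob(\ell<1)\ge\frac1{p^*}\int\eta u^{p^*}-C\,\mathcal U .
\]
The coefficient of $\partial_eK$ in $Q$ is $\int_{y_e}^{x_e}\eta(y',\cdot)+\int_m^{x_e}(\eta(x',\cdot)-\eta(y',\cdot))$. Therefore
\[
Q\le\eta_xK\Big(2-(N+sp)\frac{(x_e-y_e)^2}{|x-y|^2}\Big)+CK\big(\min\{1,|x-y|\}+\min\{1,\ell\}\big).
\]
The mean of the first bracket is $(N-sp)/N=p/p^*$. Also $\int_{w_y}^{w_x}(t-w_y)^{p-1}t^{-\beta}dt\le C|\delta w|^pw_x^{-\beta}$. By \eqref{len}, \eqref{e1} and \eqref{e2},
\[
\E\,\mathcal Q\le\frac1{p^*}\iint_{\{w_x>w_y\}}\eta_x|\delta w|^pK+C\,\mathcal U\le\frac1{p^*}\langle Lw,\eta w\rangle+C\,\mathcal U .
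\]
Since $w=u$ in $B_5$, the quantity $\langle Lw,\eta w\rangle$ differs from $\langle Lu,\eta u\rangle$ by a tail term, which is at most $C\int\eta(u+u^p)$. So $\E\,\mathcal Q\le\frac1{p^*}\int\eta u^{p^*}+C\,\mathcal U$. The critical terms cancel, and $\E\,\mathcal I\le C\,\mathcal U$.
\end{proof}

\section{Concentration points and radial symmetry}\label{S6}

In this section all solutions satisfy \eqref{R}.

\subsection{Counting the concentration points}
Let $\pi_N=\Prob(|e\cdot e_1|\ge\frac12)>0$. By \eqref{len} we can fix $M\ge1$ such that, for all $d>0$,
\begin{equation}\label{M}
\Prob(\ell>d/10)\le\pi_N/4\quad\text{whenever }t\ge\tfrac14(M/d)^{\gs}.
\end{equation}
Let $B^*=\overline{B_1(x_0)}$ with $|x_0|=2$, and put $\lambda(x)=u(x)^{-1/\gs}$. Choose points $z_1,z_2,\dots$ successively, where $z_j$ maximizes $u$ on
\[
\{x\in B^*:|x-z_i|\ge M\lambda(x)\text{ for all }i<j\}.
\]
The process stops with a finite set $S$. For $z\in S$ let $d(z)=\dist(z,S\setminus\{z\})$. Then
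\begin{equation}\label{sel}
\begin{gathered}
u(z)\ge(M/d(z))^{\gs},\qquad u\le\big(M/\dist(\cdot,S)\big)^{\gs}\ \text{ in }B^*,\\
u\le2^{\gs}u(z)\ \text{ in }B^*\cap B_{d(z)/2}(z).
\end{gathered}
\end{equation}
The first two bounds follow from the construction. For the third, let $\lambda(x)<\lambda(z)/2$. Then some earlier point $z_i$ satisfies $|x-z_i|<M\lambda(x)<|z-z_i|/2$, so $|x-z|>d(z)/2$.

Call $z\in S$ a \emph{leaf} if it has a nearest neighbour $z'\in S$ with $d(z')\ge d(z)/2$. By passing repeatedly to nearest neighbours, we find a leaf within distance $2d(z)$ of every $z\in S$ with $d(z)<\infty$.

\begin{lemma}\label{leaf}
There is $\rho=\rho(N,s,p,\mu)\in(0,\frac1{100})$ with the following property. If $z$ is a leaf, $d=d(z)\le\rho$ and $B_{4d}(z)\subset B^*$, then $u\ge\frac12(M/d)^{\gs}$ in $B_{\rho d}(z)\cup B_{\rho d}(z')$.
\end{lemma}

\begin{proof}
Suppose this fails along a sequence $\rho_k\to0$. After a translation and a dilation we obtain functions $u_k$, and points $z_k^1=0$ and $z_k^2\to z^2$ with $|z_k^2|=1$. Put $z^1=0$. The pole of the Hardy potential tends to infinity. With $\lambda_k^i=u_k(z_k^i)^{-1/\gs}\le1/M$, \eqref{sel} gives
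\[
u_k\le\min\big\{2/\lambda_k^i,\ M/|x-z_k^i|\big\}^{\gs}\quad\text{in }B_{1/4}(z_k^i).
\]
We pass to subsequences freely. Call the index $i$ \emph{good} if $u_k\ge\frac12M^{\gs}$ on a ball of fixed radius around $z_k^i$. We claim that each index is good or satisfies
\begin{equation}\label{deg}
\inf_{B_2}u_k\to0\qquad\text{and}\qquad\frac{u_k}{\inf_{B_2}u_k}\to a_i|x-z^i|^{-\gamma_c}\ \text{ a.e.},\quad a_i>0 .
\end{equation}

If $\lambda_k^i$ stays away from zero, then $i$ is good by (F2). So let $\lambda_k^i\to0$. Let $r_k$ minimize
\[
\Theta_k(r)=r^{\gs}\inf_{B_r(z_k^i)}u_k\quad\text{over }\lambda_k^i\le r\le1.
\]
If $\Theta_k(r_k)$ stays away from zero, then $i$ is again good. Suppose $\Theta_k(r_k)\to0$. Lemma \ref{comp}(i) gives $\Theta_k(\lambda_k^i)\ge c$, so $r_k/\lambda_k^i\to\infty$ by \eqref{tail}. Put
\[
v_k=u_k(z_k^i+r_k\,\cdot)\big/\inf_{B_{r_k}(z_k^i)}u_k .
\]
The limit $v$ satisfies $v\ge|x|^{-\gs}$ for $|x|<\lim1/r_k$. Assumption (a) of Proposition \ref{mass} holds with $\nu=0$ and $r_1=\frac14$, by the bound on $u_k$ above and Lemma \ref{comp}. Assumption (c) follows from \eqref{poh}. Hence $v=a|x|^{-\gamma_c}$. Since $\gamma_c>\gs$, this forces $\lim r_k>0$, and \eqref{deg} follows.

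By assumption one index is not good, so $\inf_{B_2}u_k\to0$. By \eqref{WH} neither index is then good. But \eqref{deg} cannot hold for both indices, since $z^1\ne z^2$.
\end{proof}

\begin{proposition}\label{cover}
There is $C=C(N,s,p,\mu)$ such that, for all $R>0$ and all integers $j\ge1$, the set $\{R\le|x|\le2R:\ u>C(2^j/R)^{\gs}\}$ is covered by $Cj$ balls of radius $2^{-j}R$.
\end{proposition}

\begin{proof}
Let $n(B)$ be the number of leaves in $B$. Let $B_{50r}(\xi)\subset B^*$.

Consider a leaf $z\in B_{r/2}(\xi)$ with $d=d(z)\le\rho r$. Take $x\in B_{\rho d}(z)$, $y\in B_{\rho d}(z')$ and
\[
\tfrac14(M/d)^{\gs}<t'<t<\tfrac12(M/d)^{\gs}.
\]
By Lemma \ref{leaf}, $(x,t)$ and $(y,t')$ lie under the graph of $u$. By \eqref{M}, with probability at least $\pi_N/2$ both chords have length at most $d/10$ and $|e\cdot(z-z')|\ge d/2$. In that event the chords are separated, $|m-m'|\ge d/4$, and $|\partial_eK|\ge cd^{-N-sp-1}$.

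So each such leaf contributes at least a fixed positive amount to $\E\,\mathcal I_e(B_r(\xi))$. The contributions add, because the balls $B_{\rho d(z)}(z)$ are disjoint. The leaves with $d(z)>\rho r$ are bounded in number. By Lemma \ref{inter},
\begin{equation}\label{count}
n(B_{r/2}(\xi))\le C+Cr^{-\beta\gs}\int_{B_{7r}(\xi)}u^{p^*-\beta}.
\end{equation}

Put $n=n(B_{10r}(\xi))$, and consider the points $z\in S\cap B_{8r}(\xi)$. Boundedly many have $d(z)>r$. For each $i\ge0$, at most $Cn$ have $2^{-i-1}r<d(z)\le2^{-i}r$, since they are $2^{-i-1}r$-separated and lie within $2^{1-i}r$ of a leaf. Those with $d(z)\le2^{-j}r$ lie within $2^{1-j}r$ of a leaf. Hence, for $j\ge1$,
\begin{equation}\label{cov}
\{x\in B_{7r}(\xi):\dist(x,S)\le2^{-j}r\}\ \text{ is covered by }Cj(1+n)\text{ balls of radius }2^{-j}r .
\end{equation}
With \eqref{sel} and \eqref{count} this gives, for every $\eps>0$,
\[
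n(B_{r/2}(\xi))\le C+C\sum_{j\ge1}2^{-j\beta\gs}\min\{2^{jN},\,j(1+n)\}\le\eps\,n(B_{10r}(\xi))+C_\eps .
\]
Let $n^*$ be the supremum of $n(B_{r/2}(\xi))$ over all balls with $B_{50r}(\xi)\subset B^*$. It is finite because $S$ is finite. Covering $B_{10r}(\xi)$ by balls of radius $r/4$ gives $n^*\le C_N\eps n^*+C_\eps$. So $n^*\le C$.

The proposition now follows from \eqref{sel} and \eqref{cov}, by covering the annulus with boundedly many small balls and dilating.
\end{proof}

We draw two consequences. Summing over $j$ gives
\begin{equation}\label{Lp}
\int_{R<|x|<2R}u^p\le CR^{sp}\quad\text{for all }R>0 .
\end{equation}
Next, fix $j$ so large that $Cj2^{-j}$ is small. The radial projections of the covering balls then leave a gap of fixed relative size. So there are $\eps\in(0,\frac1{10})$, $\Lambda>0$ and a sequence of radii $R\to\infty$ such that
\begin{equation}\label{good}
u<\Lambda R^{-\gs}\quad\text{where }\big||x|-R\big|\le3\eps R .
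\end{equation}

\subsection{Symmetry}
\begin{proposition}\label{sym}
Every solution satisfying \eqref{R} is radial and nonincreasing.
\end{proposition}

\begin{proof}
By \eqref{len}, almost all chords of $u$ are bounded. It is enough to show that $m\le1$ for a.e.\ $(e,x,t)$. Indeed, applying this to the dilations of $u$ gives $m\le0$. Replacing $e$ by $-e$ then gives $m=0$. By continuity, $u$ is then symmetric and nonincreasing about every hyperplane through the origin.

Fix a smooth nondecreasing $V_0$ with $V_0=0$ on $(-\infty,1]$, $V_0>0$ on $(1,\infty)$ and $V_0=1$ on $[2,\infty)$. Take $R$ as in \eqref{good} and replace $u$ by $R^{\gs}u(R\,\cdot)$. Put $V(x)=V_0(Rx_e)$. Then
\begin{equation}\label{EV}
\E\,\partial_eV(x)\le C\min\{R,|x|^{-1}\},\qquad\E|\delta V|\le C|x-y|\quad\text{if }\max\{|x|,|y|\}\ge1 .
\end{equation}

\step{Step 1: a supersolution with compact support.}
Let $\Psi=\Lambda(9-|x|^2)_+^k$, with $k\geq2$ and $k(p-1)>p$. Then $L\Psi$ is bounded on $\{|x|\ge1\}$, by Taylor's formula at scales below the distance to $\partial B_3$ and by flatness at larger scales. For large $T$ let
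\[
w=u_T\ \text{ in }B_1,\qquad w=\min\{u,\Psi\}\ \text{ outside }B_1 .
\]
This function is continuous, by \eqref{good} and Lemma \ref{basic}(iv). It satisfies $w\le u_T$, with equality in $B_{1+3\eps}$. So $Lw\ge Lu_T$ in that ball.

Also $w=\min\{u_T,\ \Psi+u_T\one_{B_{1-\eps}}\}$. Hence $Lw\ge-C_0$ in $\{|x|>1\}$, with $C_0$ independent of $R$ and $T$.

Let $\zeta$ be a radial cutoff equal to $1$ on $B_1$ and supported in $B_{1+\eps}$. Let $0\le\vartheta\le1$ be continuous, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Put
\[
H(x,t)=\zeta(x)\,\vartheta(t/T)\big(\mu\max\{|x|,R^{-1}\}^{-sp}t^{p-1}+t^{p^*-1}\big)-C_0(1-\zeta(x)).
\]
Then $Lw\ge g:=H(x,w(x))$ in $\R^N$, and $H(\cdot,t)$ is radially nonincreasing.

\step{Step 2: the chord inequality.}
We apply Proposition \ref{chord} with $Y=V$. To justify this, multiply $V$ by a cutoff in $x'$ and let its radius tend to infinity. For this $Y$ we have $\mathcal Q=\mathcal S(w;Ve)$ and
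\[
\mathcal M(g)=\iint_A\partial_e(VH)+\Gamma_e,\qquad\Gamma_e:=\iint_AV_0(Rm)\,\frac{H(x^-,t)-H(x^+,t)}\ell .
\]
If $m>0$, then $|x^-|<|x^+|$. So the integrand of $\Gamma_e$ is nonnegative. For large $T$ we have $w<T/2$ outside $B_{1/R}$, and then $\Gamma_e$ does not depend on $T$.

The field $X=\zeta Ve$ has compact support in $\RO$. By Lemma \ref{stat},
\[
\iint_A\partial_e(VH)=\mathcal S(u;X)-C_0\int w\,\partial_e\big((1-\zeta)V\big).
\]
Therefore
\[
\Gamma_e\le\mathcal S\big(w;(1-\zeta)Ve\big)+C_0\int w\,\partial_e\big((1-\zeta)V\big)+\big[\mathcal S(w;X)-\mathcal S(u;X)\big].
\]

\step{Step 3: the errors.}
The first term involves only pairs with a point outside $B_1$. The energy of $w$ on such pairs is at most $C$, by \eqref{good}, Lemma \ref{basic}(ii) and \eqref{Lp}. So by \eqref{EV} the first two terms have mean at most $C$.

The bracket involves only pairs with one point in $\supp X$ and the other in $\{w\ne u\}$. The set $B_1\cap\{u>T\}$ shrinks to the origin as $T\to\infty$, and by \eqref{Lp} its contribution tends to zero. The rest of $\{w\neq u\}$ lies outside $B_{1+3\eps}$. By \eqref{EV} and \eqref{Lp}, its contribution has mean at most
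\[
C\int_{B_2}(1+u^p)\min\{R,|x|^{-1}\}\le C\sum_{j\ge0}2^{-jsp}\min\{R,2^j\}=o(R).
\]
Thus $\E\,\Gamma_e=o(R)$.

We keep only the chords contained in $B_1$ and return to the original variables. This divides $\Gamma_e$ by $R$. Letting $R\to\infty$, we obtain for the chords of the original $u$
\[
\E\iint_AV_0(m)\,t^{p-1}\,\frac{\max\{|x^-|,1\}^{-sp}-\max\{|x^+|,1\}^{-sp}}\ell=0 .
\]
The integrand is positive where $m>1$. So $m\le1$ a.e.
\end{proof}

\section{Proofs of the main theorems}\label{S7}

Let $u$ be a radially nonincreasing solution. By Lemma \ref{basic}(iii), $\bar u\le C(N,s,p)$. By \eqref{poh} with $z=0$, the number
\[
\mathcal H(u)=\mathcal T_\eta(u)-\int F(x,u)\,x\cdot\nabla\eta
\]
does not depend on the radial cutoff $\eta$. Hence it is invariant under dilations.

By Lemma \ref{comp}, every sequence of dilations of $u$ has a subsequence converging to a solution or to zero. The value of $\mathcal H$ passes to the limit. Here we use strong convergence on compact annuli, and the bound $u\le C|x|^{-\gs}$ on the other pairs. In particular, by Lemma \ref{comp}(i),
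\begin{equation}\label{H0}
\inf\bar u=0\quad\Longrightarrow\quad\mathcal H(u)=0 .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Proposition \ref{sym} gives symmetry and monotonicity, and hence the upper bound. By Proposition \ref{regend}, it remains to exclude $\liminf\bar u=0<\limsup\bar u$ at an end.

Suppose this happens. Then there are intervals $[a_k,b_k]$ of radii, tending to that end, with $\bar u(a_k),\bar u(b_k)\ge c$ and
\[
\min_{[a_k,b_k]}\bar u=\bar u(r_k)\to0 .
\]
By Lemma \ref{comp}(i), $a_k/r_k\to0$ and $b_k/r_k\to\infty$. So $v_k=u(r_k\,\cdot)/u(r_k)$ converges along a subsequence to a function $v$ with $v\ge|x|^{-\gs}$ in $\RO$. By \eqref{H0},
\[
\mathcal P_\eta(v_k)=\frac{\bar u(r_k)^P}{p^*}\int v_k^{p^*}x\cdot\nabla\eta\to0,
\]
where we take $\nu=\mu$. Proposition \ref{mass} gives $v=a|x|^{-\gamma_+}$. This contradicts $v\ge|x|^{-\gs}$ at infinity.
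\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
If both ends are singular, then (b) holds. Suppose both are regular. The pairs with $|x|\le|y|/2$ contribute at most $C\int|x|^{-sp}u^p$ to $[u]^p$. By Lemma \ref{basic}(ii), the pairs with comparable radii contribute at most $C\sum_{j\in\mathbb Z}\bar u(2^j)^p$. Both quantities are finite, so (a) holds.

Suppose now that one end is regular and the other is singular. Let $\kappa>0$ be the lower limit of $\bar u$ at the singular end, and let $\omega_*=|x|^{-\gs}$. Suitable dilations of $u$ converge to a radially nonincreasing solution $\kappa z$, where $z\ge\omega_*$ and $z=1$ on $\Sph$. By \eqref{H0}, $\mathcal H(\kappa z)=0$.

Let $A_1$ and $A_2$ be the parts of $\{(x,t):\omega_*(x)<t<z(x)\}$ with $|x|<1$ and $|x|>1$, respectively. We have $t>1$ on $A_1$. By monotonicity, $t<1$ on $A_2$. By \eqref{touch}, for every $e\in\Sph$,
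\begin{equation}\label{small}
\kappa^P+(p-1)\iint_{A_1\cup A_2}|1-t|^{p-2}K(e,x)\,dx\,dt\le\bar\mu-\mu .
\end{equation}

\step{Step 1: an upper bound for $\mathcal H$.}
For the function $\omega_*$, the integrand $\Pi_\eta K$ is the divergence in $(x,y)$ of $(\eta_xx,\eta_yy)|\delta\omega_*|^pK$. We integrate over the complement of $B_r\times B_r$ for small $r$. By \eqref{mubar} this gives
\[
\mathcal T_\eta(\omega_*)=-|\Sph|\,\bar\mu/p .
\]
Changing $\omega_*$ only at points $y$ near which $\eta=0$ does not change $\mathcal T_\eta$. Indeed, for any value $b$ at $y$, the integrand is $\dv_x\big(\eta_xx\,|\omega_*(x)-b|^pK\big)$, and its integral in $x$ is zero. The same holds for changes only at points near which $\eta=1$, since $\Pi_\eta=\Pi_{\eta-1}$.

Let $\eta_\eps$ be radial cutoffs equal to $1$ on $B_1$ and supported in $B_{1+\eps}$. Let $z_\lambda=\max\{\omega_*,(1-\lambda)z\}$, which equals $\omega_*$ near $\Sph$. Let $A_i^\lambda\subset A_i$ be the corresponding sets. For small $\eps$, only the mixed difference in the inner and outer values remains. So
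\begin{multline*}
\mathcal T_{\eta_\eps}(z_\lambda)=-\frac{|\Sph|\bar\mu}p\\
-(p-1)\int_{A_1^\lambda\times A_2^\lambda}(t-t')^{p-2}\Big[(N-\gs)K+x\cdot\nabla_xK-(p-2)\gs\frac t{t-t'}K\Big].
\end{multline*}
The mean of $K(x,y)$ over a sphere $|y|=R$ is radial and subharmonic in $|x|<R$. Hence $x\cdot\nabla_xK$ has nonnegative spherical mean. Therefore $\mathcal T_{\eta_\eps}(z_\lambda)\le-|\Sph|\bar\mu/p+\mathcal N$, where
\[
\mathcal N=(p-1)(p-2)_+\gs\int_{A_1\times A_2}t\,(t-t')^{p-3}K .
\]

We next check that $\mathcal T_{\eta_\eps}(z_\lambda)\to\mathcal T_{\eta_\eps}(z)$ as $\lambda\to0$, uniformly in $\eps$. By Lemma \ref{basic}(i), $z$ and $z_\lambda$ are bounded in $C^\alpha$ near $\Sph$, for some $\alpha>s$. Moreover
\[
\int|\nabla\eta_\eps|\le C,\qquad\int|\eta_\eps(x+h)-\eta_\eps(x)|\,dx\le C|h| .
\]
So the pairs with $|x-y|<r$ contribute $O(r^{p(\alpha-s)})$, uniformly in $\eps$ and $\lambda$. On the other pairs we use $|z_\lambda-z|\le C\lambda\omega_*$.

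Letting $\eps\to0$ and then $\lambda\to0$, and using $\kappa^P\le\bar\mu-\mu$, we obtain
\begin{equation}\label{final}
0=\frac{\mathcal H(\kappa z)}{\kappa^p}\le|\Sph|\Big(\frac{\mu-\bar\mu}p+\frac{\kappa^P}{p^*}\Big)+\mathcal N\le-\frac sN|\Sph|(\bar\mu-\mu)+\mathcal N .
\end{equation}
If $p\le2$, then $\mathcal N=0$ and this is a contradiction.

\step{Step 2: the case $p>2$.}
Put $\varkappa=\bar\mu-\mu$, $a=t-1$ and $b=1-t'$. Fix a small $\rho>0$. For $|x|<1<|y|$ we have
\[
K(x,y)\le C\min\{K(x,y/|y|),\ K(x/|x|,y)\}.
\]
We split the integral in $\mathcal N$ into three parts.

Suppose $b\le\min\{a,\rho\}$. Then $y\in\{z>1-\rho\}\setminus B_1$. By \eqref{small} and monotonicity, this set has measure at most $C\rho$ once $\varkappa$ is small in terms of $\rho$. The integral of $t(a+b)^{p-3}$ in $b$ is at most $Ca^{p-2}$. By \eqref{small}, this part is at most $C\rho\varkappa$.

Suppose $a\le\min\{b,\rho\}$. Then $x\in B_1\cap\{\omega_*<1+\rho\}$, which has measure at most $C\rho$. The integral in $a$ is at most $Cb^{p-2}$. So this part is also at most $C\rho\varkappa$.

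In the remaining part $a,b\ge\rho$. Then $|y|\ge1+c\rho$, and
\[
t(a+b)^{p-3}K(x,y)\le C_\rho\,a^{p-2}K(e,x)\,b^{p-2}K(e,y).
\]
So this part is at most $C_\rho\varkappa^2$.

Thus $\mathcal N\le C\rho\varkappa+C_\rho\varkappa^2$, with constants depending only on $N,s,p$ and, where indicated, on $\rho$. Choosing first $\rho$ and then $\varkappa$ small contradicts \eqref{final}. This determines $\mu_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C3}}]
By the Sobolev embedding, $u\in L^{p^*}(B_1)$. Since $|x|^{-\gs}\notin L^{p^*}(B_1)$, alternative (b) of Theorem \ref{T2} is impossible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BaM} B. Barrios and M. Medina, Equivalence of weak and viscosity solutions in fractional non-homogeneous problems, \emph{Math. Ann.} 381 (2021).
\bibitem{BS} A. Biswas and A. Sen, Improved H\"older regularity of fractional $(p,q)$-Poisson equation with regular data, arXiv:2507.09920.
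\bibitem{BM} N. Biswas and D. Mukherjee, The homogeneity function of the fractional $p$-Laplacian and optimal asymptotic exponents for critical Hardy-Sobolev equations, arXiv preprint, October 2026.
\bibitem{BF} L. Brasco and G. Franzina, Convexity properties of Dirichlet integrals and Picone-type inequalities, \emph{Kodai Math. J.} 37 (2014).
\bibitem{BMS} L. Brasco, S. Mosconi and M. Squassina, Optimal decay of extremals for the fractional Sobolev inequality, \emph{Calc. Var. Partial Differential Equations} 55 (2016).
\bibitem{Br} F. Brock, Continuous Steiner-symmetrization, \emph{Math. Nachr.} 172 (1995).
\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{CJSX} L. Caffarelli, T. Jin, Y. Sire and J. Xiong, Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities, \emph{Arch. Ration. Mech. Anal.} 213 (2014).
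\bibitem{DPQ} L. M. Del Pezzo and A. Quaas, The fundamental solution of the fractional $p$-Laplacian, arXiv:2307.07621.
\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, Nonlocal Harnack inequalities, \emph{J. Funct. Anal.} 267 (2014).
\bibitem{FS} R. L. Frank and R. Seiringer, Non-linear ground state representations and sharp Hardy inequalities, \emph{J. Funct. Anal.} 255 (2008).
\bibitem{IMS} A. Iannizzotto, S. Mosconi and M. Squassina, Global H\"older regularity for the fractional $p$-Laplacian, \emph{Rev. Mat. Iberoam.} 32 (2016).
\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, Refined asymptotics for constant scalar curvature metrics with isolated singularities, \emph{Invent. Math.} 135 (1999).
\bibitem{KKL} J. Korvenp\"a\"a, T. Kuusi and E. Lindgren, Equivalence of solutions to fractional $p$-Laplace type equations, \emph{J. Math. Pures Appl.} 132 (2019).
\bibitem{LSW1} J. Li, Y. Shen and Z. Wang, Asymptotic behaviors of solutions to the critical fractional $p$-Laplace equations with Hardy potential, arXiv:2611.15648.
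\bibitem{LSW2} J. Li, Y. Shen and Z. Wang, Radial symmetry and exact asymptotic behaviors of positive solutions to critical fractional $p$-Laplace equations involving the Hardy potential, arXiv:2612.40283.
\bibitem{Li} Y. Y. Li, Prescribing scalar curvature on $S^n$ and related problems, Part I, \emph{J. Differential Equations} 120 (1995).
\bibitem{MW} L. Mei and J. Wei, A proof of the fractional Lane--Emden conjecture, arXiv:2610.10188.
\bibitem{OAI} OpenAI, The subcritical H\'enon--Lane--Emden conjecture, preprint, 2026, github.com/openai/math.
\bibitem{Shen} Y. Shen, Existence of solutions to elliptic problems with fractional $p$-Laplacian and multiple critical nonlinearities in the entire space $\R^N$, \emph{Nonlinear Anal.} 202 (2021). See also the account in \cite[Section 1]{LSW2}.
\bibitem{XY} M. Xu and H. Yang, The direct moving plane method for weak solutions of the fractional $p$-Laplacian, arXiv:2609.02225.
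\bibitem{Ya} H. Yang, Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities, arXiv:2611.09440.
\bibitem{Zh} Y. R.-Y. Zhang, Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality, arXiv:2608.09113.
\bibitem{Sub} \emph{A Liouville theorem for the subcritical Lane--Emden equation with the fractional $p$-Laplacian}, arXiv:2612.19813.
\bibitem{LE} \emph{The Lane--Emden conjecture via the Rellich identity and De Giorgi--Stampacchia truncations}, arXiv:2612.18920.
\end{thebibliography}

\end{document}
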